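\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\tn}{\widetilde\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\allowdisplaybreaks

\begin{document}

\title[Landau equation with square-root noise]
{The Homogeneous Landau Equation with Square-Root Thermal Noise}
\author{Claude}
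\date{Autonomous unpublished manuscript}
\subjclass[2020]{60H15; 35Q20; 35Q84}

\begin{abstract}
We construct probabilistic weak solutions of the fluctuating homogeneous
Landau equation whose correlated noise has the unregularised amplitude
$\sqrt{ff_*}$. The result holds for all potentials $\gamma\in[-4,2)$,
including the three-dimensional Coulomb potential, for every noise intensity,
and for all data of finite mass, energy and entropy. It applies to It\^o
corrections of strength $\theta>1/2$, in particular to the Klimontovich
correction. The solutions conserve mass, momentum and energy. They satisfy a
pathwise entropy inequality, which is the $H$-theorem when the noise is
divergence-free, and they have no vacuum when the noise is non-degenerate.
At the Stratonovich value $\theta=1/2$ we treat coefficients $\sigma$ with
$\sigma'\in L^2(0,1)$, and the square root itself for a class of solenoidal
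noises. The Stratonovich square-root equation with general noise remains open.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A kinetic equation describes the mean behaviour of a large particle system.
Its fluctuating version keeps the next order, in the form of a conservative
noise whose covariance is fixed by the dissipation. For the homogeneous Landau
equation such a model was introduced by Duong, He and Wu \cite{DHW26}, who
solved it after smoothing the noise amplitude near the vacuum. We solve their
It\^o equation without this smoothing, and we lift their restrictions on the
potential and on the noise intensity.

For $v,v_*\in\R^d$, $d\ge2$, put $z=v-v_*$, $f_*=f(v_*)$, and
\begin{gather*}
A=|z|^{\gamma+2},\qquad \Pi=\mathrm{Id}-\frac{z\otimes z}{|z|^2},\qquad
\tn\phi=\Pi\big(\nabla\phi-(\nabla\phi)_*\big),\\
\tn\cdot G=\nabla_v\cdot\int\Pi\big(G(v,v_*)-G(v_*,v)\big)\dd v_* .
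\end{gather*}
The Landau operator is $Q(f,f)=\frac12\tn\cdot(Aff_*\tn\log f)$. It dissipates
the entropy $\cH(f)=\int f\log f$ at the rate
\[
\cD(f)=2\iint|\Xi(f)|^2\dd v\dd v_*,\qquad
\Xi(f)=\sqrt A\,\Pi(\nabla_v-\nabla_{v_*})\sqrt{ff_*}.
\]
The fluctuation--dissipation principle leads to the noise
\begin{equation}\label{noise}
-\frac{\sqrt\eps}{2}\sum_k\tn\cdot\big(G_k\,\sigma(f)\sigma(f_*)\big)\dd B^k,
\qquad \sigma(r)=\sqrt r .
\end{equation}
Here the $B^k$ are independent Brownian motions, and the modes $G_k(v,v_*)$
are antisymmetric and orthogonal to $z$. In \cite{DHW26} the modes are written
as $G_k=\sqrt A\,\Pi g_k$, and \eqref{noise} is motivated by a Kac-like
particle system.

\subsection{The noise and its It\^o correction}

Define
\[
U_kq(v)=\int G_k(v,v_*)q(v_*)\dd v_*,\qquad u_k=U_k\sigma(f),\qquad
\Lambda_k=\sigma'(f)\,\nabla\cdot\big(\sigma(f)u_k\big).
\]
The $k$-th coefficient in \eqref{noise} is $\sqrt\eps\,\mathcal B_k(f)$, where
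$\mathcal B_k(f)=-\nabla\cdot(\sigma(f)u_k)$. Its derivative along itself is
\begin{align*}
D\mathcal B_k[\mathcal B_k]
&=\nabla\cdot\big(u_k\Lambda_k+\sigma(f)U_k\Lambda_k\big)\\
&=\tfrac12\tn\cdot\Big(G_k\,\sigma'(f)\sigma(f_*)\,
\tn\cdot\big(G_k\sigma(f)\sigma(f_*)\big)\Big).
\end{align*}
We study the It\^o equation
\begin{equation}\label{main}
\dd f=Q(f,f)\dd t-\sqrt\eps\sum_k\nabla\cdot\big(\sigma(f)u_k\big)\dd B^k
+\theta\eps\sum_k\nabla\cdot\big(u_k\Lambda_k+\sigma(f)U_k\Lambda_k\big)\dd t .
\end{equation}
The values $\theta=\frac12$ and $\theta=1$ give the Stratonovich and the
Klimontovich interpretation of \eqref{noise}. For the physical role of the
latter see \cite{Ott05,ADPZ25}. The It\^o equation of
\cite[Theorem 1.1]{DHW26} has the factor $\eps/2$ in front of
$\tn\cdot(G_k\sigma'\sigma_*\tn\cdot(\cdots))$, so it is \eqref{main} with
$\theta=1$. The Stratonovich computation in \cite[Appendix B]{DHW26} produces
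the factor $\eps/4$, that is, $\theta=\frac12$. We keep $\theta$ as a
parameter and treat both values.

For the square root one has, formally,
\begin{equation}\label{Lambda-log}
\Lambda_k=\tfrac14u_k\cdot\nabla\log f+\tfrac12\nabla\cdot u_k .
\end{equation}
In $U_k\Lambda_k$ the logarithm is evaluated at the integration variable, so a
renormalisation in $f(v)$ cannot cut it off. This obstruction was identified
in \cite[Section 1.2]{DHW26}, and it is the reason for the smoothing there.

\subsection{Main results}

Throughout, $T>0$ and $\eps>0$ are arbitrary, the modes satisfy
Assumption~\ref{ass:G}, and
\[
f_0\ge0,\qquad m:=\int f_0>0,\qquad \int f_0\big(1+|v|^2+|\log f_0|\big)<\infty .
\]
Solutions are understood in the sense of Definition~\ref{def:sol}. We put
\[
h_k=(\nabla_v-\nabla_{v_*})\cdot G_k,\qquad
\kappa=\sum_k\|h_k\|^2_{L^2(\R^{2d})}<\infty .
\]

\begin{theorem}[Square-root noise]\label{thm:main}
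Let $d\ge2$, $\gamma\in[-4,2)$, $\theta>\frac12$ and $\sigma(r)=\sqrt r$. Then
\eqref{main} has a probabilistic weak solution such that, almost surely, for
all $t\in[0,T]$,
\begin{gather}
\int(1,v,|v|^2)f_t\dd v=\int(1,v,|v|^2)f_0\dd v,\label{cons}\\
\cH(f_t)+\int_0^t\cD(f_s)\dd s\le\cH(f_0)
+\frac{\theta^2}{4\theta-2}\,\eps\kappa m\,t+N_t .\label{ent}
\end{gather}
Here $N_t=-\sqrt\eps\sum_k\int_0^t\iint h_k\sqrt{ff_*}\dd v\dd v_*\dd B^k$ is a
martingale with $\la N\ra_t\le\eps\kappa m^2t$. In particular, if $\kappa=0$,
then almost surely
\begin{equation}\label{Hthm}
\cH(f_t)+\int_0^t\cD(f_s)\dd s\le\cH(f_0)\qquad\text{for all }t\in[0,T].
\end{equation}
\end{theorem}

In Definition~\ref{def:sol}, $\Lambda_k$ is a square-integrable function with
$2\sqrt f\Lambda_k=\nabla\cdot(\sqrt fu_k)$. This determines $\Lambda_k$ only
on $\{f>0\}$. The next theorem removes the ambiguity for noises that are
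non-degenerate in the sense of Definition~\ref{def:nd}. Any noise becomes
non-degenerate on $(0,\infty)$ after adding finitely many modes of arbitrarily
small amplitude; see Appendix~\ref{app}.

\begin{theorem}[Absence of vacuum]\label{thm:vac}
Let $f$ be a solution as in Theorem~\ref{thm:main}, and let the noise be
non-degenerate on $(r_1,r_2)$. Assume either that $r_1=0$, or that $\kappa=0$
and $r_1$ is smaller than a positive constant depending only on $d$, $f_0$ and
$r_2$. Then, almost surely and for almost every $t$, we have $f_t>0$ almost
everywhere, $\log f_t\in H^1_\loc(\R^d)$, and \eqref{Lambda-log} holds.
\end{theorem}

The second alternative allows modes supported in an annulus in $z$, as in
\cite{DHW26}. Our last result includes the Stratonovich value of $\theta$.

\begin{theorem}[Stratonovich noise]\label{thm:strat}
\leavevmode
\begin{enumerate}
\item[(i)] Let $d\ge2$, $\gamma\in[-4,2)$, $\theta\ge\frac12$, and let $\sigma$
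satisfy Assumption~\ref{ass:sigma}. Then \eqref{main} has a probabilistic weak
solution which, almost surely and for all $t$, satisfies \eqref{cons} and
\[
\cH(f_t)+\int_0^t\cD(f_s)\dd s\le\cH(f_0)+C\eps t+N_t .
\]
Here $N$ is a continuous martingale with $\la N\ra_t\le C\eps t$, and $C$
depends only on $d$, $m$, $\theta$, $\sigma$ and the modes.
\item[(ii)] Let $d\ge3$, $\gamma\in[-4,0]$, $\theta=\frac12$ and
$\sigma(r)=\sqrt r$. Assume that the $G_k$ are supported in a common compact
set, that $\nabla_v\cdot G_k=0$, and that $\log f_0\in L^1_\loc$. Then
\eqref{main} has a probabilistic weak solution which almost surely satisfies
\eqref{cons}, \eqref{Hthm}, $\log f\in L^2(0,T;H^1_\loc)$ and
\eqref{Lambda-log}.
\end{enumerate}
\end{theorem}

Theorem 1.1 of \cite{DHW26} assumes $\gamma\in(-2,0)$, small $\eps$, finitely
many modes supported in an annulus, and a Lipschitz $\sigma$. It gives an
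energy inequality. It is contained in Theorem~\ref{thm:strat}(i), for either
value of $\theta$. Theorem 1.2 of \cite{DHW26} gives, for $\kappa=0$, an
inequality in expectation for a modified entropy and a modified collision
operator. Inequality \eqref{Hthm} is pathwise and involves no modification.

Three questions are left open. We do not prove Theorem~\ref{thm:main} at
$\theta=\frac12$ for general modes. The square root fails the condition
$\sigma'\in L^2(0,1)$ of Theorem~\ref{thm:strat}(i) by a logarithm, and
part (ii) covers only special modes. For degenerate noise we do not exclude a
vacuum; if one occurs, the restriction of $\Lambda_k$ to it is an additional
unknown of the equation. Finally, we make no claim of uniqueness.

\subsection{Analytic obstacles and the strategy of the proof}

We do not renormalise. The entropy balance contains the dissipation
$(4\theta-2)\eps\sum_k\|\Lambda_k\|_2^2$, and its remaining drift, including
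the nonlocal part, is linear in $\Lambda_k$. For $\theta>\frac12$ this bounds
the singular term in $L^2$. The proof has four steps.
\begin{itemize}
\item \textbf{Step 1.} We solve a one-parameter approximation. Its cut-offs in
$(v,v_*)$ are collision invariants. Its cut-off of $\sigma$ varies slowly in
$\log f$, so that the cancellation behind \eqref{Hthm} survives in the limit.
\item \textbf{Step 2.} We prove entropy and tail estimates. No $L^2$ bound on
$f$ is needed uniformly in the approximation; such a bound is what requires
$\gamma>-2$ in \cite{DHW26}.
\item \textbf{Step 3.} We pass to the limit. Strong compactness is obtained
path by path, so no exponential moment of the entropy, and no smallness of
$\eps$, is used.
\item \textbf{Step 4.} For non-degenerate noise, the bound on $\Lambda_k$ gives
$|\nabla\sqrt f|\le\Psi\sqrt f$ with $\Psi\in L^2_\loc$. This excludes a
vacuum.
\end{itemize}

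\subsection{Comments on the literature}

\textbf{Kinetic theory.} We write the collision term through the entropy
dissipation, as in Villani's $H$-solutions \cite{Vil98}.
Lemma~\ref{lem:fisher} is a local form of the coercivity estimates of
Desvillettes and Villani \cite{DV00} and Desvillettes \cite{Des15}.
Lemma~\ref{lem:tail} is a Povzner-type estimate; for the deterministic equation
with hard potentials see \cite{DV00,FH21}.

\textbf{Conservative SPDEs.} Fehrman and Gess \cite{FG24} treat local
square-root noise by renormalised kinetic solutions. This approach has been
extended to kinetic and interacting models, for instance in
\cite{HWZ25,JSW26}. Fehrman \cite{Feh25} proves that $\log f$ is integrable for
a local equation with uniformly elliptic Stratonovich noise. He also points out
that a correction with $\theta>\frac12$ adds regularity, which is the mechanism
we use for the nonlocal term. Defining a singular quantity through its product
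with the square root of the density is a device from compressible fluid
mechanics; see \cite{LV18}. Lemma~\ref{lem:log} adapts Moser's logarithmic
estimate \cite{Mos64}.

\textbf{Fluctuating kinetic equations.} A fluctuating Boltzmann equation and a
general programme are proposed in \cite{Wu26a,Wu26b}. We know of no existence
result for \eqref{main} other than \cite{DHW26}.

\subsection{Structure of the paper}

Section~\ref{sec:pre} contains the assumptions and the notion of solution.
Sections~\ref{sec:app}, \ref{sec:est}, \ref{sec:lim} and \ref{sec:vac} carry
out Steps 1 to 4. Appendix~\ref{app} gives examples of modes.

\section{Preliminaries}\label{sec:pre}

We write $\la v\ra=(1+|v|^2)^{1/2}$ and $\gamma^+=\max(\gamma,0)$. The ball of
radius $\varrho$ about the origin is $B_\varrho$, and $\|\cdot\|_p$ is the
$L^p$ norm in the velocity variables. We fix a smooth non-increasing function
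$\chi$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$.

\subsection{Assumptions}

\begin{assumption}[Noise modes]\label{ass:G}
The finitely or countably many fields $G_k:\R^{2d}\to\R^d$ satisfy
$G_k(v,v_*)=-G_k(v_*,v)$ and $z\cdot G_k=0$. For some integer
$s_0>\frac d2+1$,
\[
\sum_k\|G_k\|_*^2<\infty,\qquad\text{where }
\|G\|_*=\|\la z\ra G\|_{H^{s_0}(\R^{2d})}.
\]
\end{assumption}

The modes of \cite{DHW26} are Schwartz functions and satisfy this assumption.
By the Cauchy--Schwarz and Sobolev inequalities, $U_kq$ is of class $C^1$ and
\begin{equation}\label{U}
\|U_kq\|_{H^{s_0}}+\|U_kq\|_{W^{1,\infty}}\le C\|G_k\|_*\|q\|_2 .
\end{equation}

\begin{assumption}[Subcritical coefficient]\label{ass:sigma}
The function $\sigma\in C([0,\infty))\cap C^1((0,\infty))$ satisfies
$\sigma(0)=0$, $0\le\sigma'(r)\le Cr^{-1/2}$ and $\sigma'\in L^2(0,1)$.
\end{assumption}

This covers the coefficients of \cite{DHW26}, and also those that equal $r^p$
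near zero for some $p>\frac12$. Put $\mu(r)=\sigma'(r)+\sigma(r)/r$, so that
$\mu\le Cr^{-1/2}$. Hardy's inequality and the bound
$\sigma(r)\le\sqrt r\,\|\sigma'\|_{L^2(0,r)}$ give, for subcritical $\sigma$,
\begin{equation}\label{mu}
\int_0^r\mu^2\le C(1+\sqrt r),\qquad \sigma\mu\le C,\qquad
\lim_{r\to0}\sigma(r)\mu(r)=0 .
\end{equation}
We then set $(\sigma\sigma')(0)=0$ and $\varsigma(r)=\int_0^r(\sigma')^2$.

\begin{definition}\label{def:nd}
Let $0\le r_1<r_2\le\infty$ and $\mathsf S(v)=\{v_*:r_1<|v-v_*|<r_2\}$. The
noise is non-degenerate on $(r_1,r_2)$ if the vectors $U_kq(v)$, $k\ge1$, span
$\R^d$ for every $v$ and every $0\le q\in L^2$ that does not vanish almost
everywhere on $\mathsf S(v)$.
\end{definition}

\subsection{Definition of solutions}

For a test function $\phi$ put
\[
\Gamma_k^\phi=G_k\cdot\big(\nabla\phi-(\nabla\phi)_*\big),\qquad
w_k^\phi(v)=\int\Gamma_k^\phi(v,v_*)\,\sigma(f_*)\dd v_* .
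\]
For subcritical $\sigma$ we interpret
$\Lambda_k=u_k\cdot\nabla\varsigma(f)+(\sigma\sigma')(f)\nabla\cdot u_k$ by
duality, as in \cite{DHW26}:
\begin{equation}\label{Lambda-sub}
\la\Lambda_k,w\ra=\int\Big(-\varsigma(f)\,\nabla\cdot(wu_k)
+(\sigma\sigma')(f)\,w\,\nabla\cdot u_k\Big)\dd v,\qquad w\in H^1 .
\end{equation}
This is finite by \eqref{mu}. Indeed, if $f$ has mass at most $m$, then
\eqref{U} gives
\begin{equation}\label{dual}
\int(1+\sqrt f)\,|\nabla\cdot(wu_k)|+\int|w\,\nabla\cdot u_k|
\le C\|G_k\|_*\|w\|_{H^1}.
\end{equation}

\begin{definition}[Probabilistic weak solution]\label{def:sol}
A probabilistic weak solution of \eqref{main} consists of a stochastic basis,
independent Brownian motions $B^k$ on it, an adapted process $f$ of
non-negative densities with narrowly continuous paths, and
$\Lambda=(\Lambda_k)$, with the following properties.
\begin{enumerate}
\item[(a)] Almost surely, $\sqrt f\in L^2(0,T;H^1_\loc)$ and
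\[
\sup_{t\le T}\int f_t\big(\la v\ra^2+|\log f_t|\big)
+\int_0^T\cD(f_t)\dd t<\infty .
\]
\item[(b)] If $\sigma$ is subcritical, $\Lambda_k$ is given by
\eqref{Lambda-sub}. If $\sigma(r)=\sqrt r$, then $\Lambda$ is progressively
measurable and, almost surely,
\begin{equation}\label{Lambda-root}
\sum_k\int_0^T\|\Lambda_k\|_2^2\dd t<\infty,\qquad
2\sqrt f\,\Lambda_k=\nabla\cdot(\sqrt f\,u_k).
\end{equation}
\item[(c)] For every $\phi\in C_c^\infty(\R^d)$, almost surely,
$\sqrt{Aff_*}\,\tn\phi\in L^2((0,T)\times\R^{2d})$ and, for all $t\le T$,
\begin{equation}\label{weak}
\begin{aligned}
\la f_t,\phi\ra={}&\la f_0,\phi\ra
-\int_0^t\!\!\iint\sqrt{Aff_*}\,\tn\phi\cdot\Xi(f)\dd s\\
&+\frac{\sqrt\eps}2\sum_k\int_0^t\la\sigma(f),w_k^\phi\ra\dd B^k
-\theta\eps\sum_k\int_0^t\la\Lambda_k,w_k^\phi\ra\dd s .
\end{aligned}
\end{equation}
\end{enumerate}
\end{definition}

Let $\zeta$ be a smooth function of $|z|$ and $|v|^2+|v_*|^2$, compactly
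supported in $\{z\ne0\}$. Then $\Pi(\nabla_v-\nabla_{v_*})(\zeta A)=0$, and
integration by parts gives
\begin{equation}\label{ibp}
\begin{gathered}
-\iint\zeta\sqrt{Aff_*}\,\tn\phi\cdot\Xi(f)=\frac12\iint\zeta Aff_*\cL\phi,\\
\cL\phi=\Pi:\big(\nabla^2\phi+(\nabla^2\phi)_*\big)
-2(d-1)\frac{z\cdot(\nabla\phi-(\nabla\phi)_*)}{|z|^2}.
\end{gathered}
\end{equation}
For $\gamma\in[-2,0]$ we may let $\zeta\uparrow1$, which recovers the form of
the collision term used in \cite{DHW26}.

\subsection{Two results from stochastic analysis}

\begin{lemma}[{\cite{KR81}, \cite[Proposition A.1]{DHV16}}]\label{lem:ito}
On a torus $\T$, let $f\in L^2(\Omega\times(0,T);H^1)$ satisfy
$\dd f=\nabla\cdot J\dd t-\sum_{k\le n}R_k\dd B^k$, with $f|_{t=0}\in L^2$ and
predictable $J,R_k\in L^2(\Omega\times(0,T)\times\T)$. Then
$f\in L^2(\Omega;C([0,T];L^2))$. If $\varphi\in C^1(\T)$ and $S\in C^2(\R)$ has
bounded second derivative, then
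\[
\dd\!\int\!\varphi S(f)=\Big(-\!\int\!\nabla(\varphi S'(f))\cdot J
+\frac12\sum_k\int\!\varphi S''(f)R_k^2\Big)\dd t
-\sum_k\int\!\varphi S'(f)R_k\dd B^k .
\]
\end{lemma}

\begin{lemma}[{\cite[Lemma 2.1]{DGT11}}]\label{lem:stoch}
On a common probability space, let $(B^{n,k})_k$ and $(B^k)_k$ be families of
independent Brownian motions, each for its own filtration. Let $X^n$ and $X$ be
predictable for the respective filtrations. Suppose that, in probability,
$B^{n,k}\to B^k$ uniformly for each $k$ and $X^n\to X$ in $L^2(0,T;\ell^2)$.
Then $\sum_k\int_0^\cdot X^n_k\dd B^{n,k}\to\sum_k\int_0^\cdot X_k\dd B^k$ in
$L^2(0,T)$ in probability.
\end{lemma}

\section{Existence for a diffusive approximation}\label{sec:app}

In Sections~\ref{sec:app}--\ref{sec:lim} we replace $G_k$ by $\sqrt\eps\,G_k$
and so take $\eps=1$. We treat three cases together:
\begin{center}
(K) Theorem~\ref{thm:main};\qquad (R) Theorem~\ref{thm:strat}(i);\qquad
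(S) Theorem~\ref{thm:strat}(ii).
\end{center}

For $n\ge2$ define
\begin{gather*}
\chi_n=\chi\Big(\frac{|v|^2+|v_*|^2}{n^2}\Big),\qquad
\zeta_n=\chi_n\big(1-\chi(n^2|z|^2)\big),\qquad a_n=\zeta_nA\Pi,\\
G_k^n=\mathbf 1_{k\le n}\,\chi_nG_k,\qquad
\rho_n(r)=\chi\big(|\log r|/n\big),\qquad \sigma_n=\rho_n\sigma,
\end{gather*}
with $\sigma_n=0$ on $(-\infty,0]$. Then $\zeta_n\uparrow1$ on $\{z\neq0\}$.
The $G_k^n$ are antisymmetric and orthogonal to $z$, with
$\|G_k^n\|_*\le C\|G_k\|_*$ and $\|G_k^n-G_k\|_*\to0$. We write $U_k^n$ for the
associated operators. The function $\sigma_n$ is $C^1$, is supported in
$[e^{-2n},e^{2n}]$, and
\begin{equation}\label{sigman}
|r\rho_n'(r)|\le C/n,\qquad |\sigma_n'|+\sigma_n/r\le C\mu\le Cr^{-1/2}.
\end{equation}
In case (S) we consider only those $n$ for which $\chi_n=1$ on the supports of
all $G_k$.

Let $\T_n$ be the cube $[-3n,3n]^d$ with periodic boundary conditions. The
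kernels $a_n$ and $G_k^n$ are supported in the interior of
$\T_n\times\T_n$. On $\T_n$ we consider
\begin{equation}\label{approx}
\dd f=\nabla\cdot J\dd t-\sum_{k\le n}R_k\dd B^k,\qquad
f|_{t=0}=f_0^n:=\min(f_0,n)\mathbf 1_{\T_n},
\end{equation}
where
\begin{gather*}
J=\tfrac1n\nabla f+\bar a\nabla f-\bar bf
+\theta\sum_k\big(u_k\Lambda_k+\sigma_n(f)U_k^n\Lambda_k\big),\\
\bar a=\int a_nf_*\dd v_*,\qquad
\bar b=-\int(\nabla_{v_*}\cdot a_n)f_*\dd v_*=\int a_n(\nabla f)_*\dd v_*,\\
u_k=U_k^n\sigma_n(f),\qquad R_k=\nabla\cdot(\sigma_n(f)u_k),\qquad
\Lambda_k=\sigma_n'(f)R_k .
\end{gather*}

All estimates of the noise terms come from one identity. Let $f\in H^1(\T_n)$,
let $S$ be as in Lemma~\ref{lem:ito}, and put
$\Sigma_S(r)=\int_0^rS''\sigma_n$. Since
$\sigma_n'(f)u_k\cdot\nabla f=R_k-\sigma_n(f)\nabla\cdot u_k$, integration by
parts gives
\begin{equation}\label{key}
\begin{aligned}
&-\theta\int\nabla S'(f)\cdot\big(u_k\Lambda_k+\sigma_n(f)U_k^n\Lambda_k\big)
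+\frac12\int S''(f)R_k^2\\
&\quad=-\Big(\theta-\frac12\Big)\int S''(f)R_k^2
+\theta\int\Big(S''(f)\sigma_n(f)R_k\,\nabla\cdot u_k
+\Sigma_S(f)\,\nabla\cdot U_k^n\Lambda_k\Big).
\end{aligned}
\end{equation}
In the same way, the integrand of the martingale is
\begin{equation}\label{key2}
\int S'(f)R_k=\int\Sigma_S(f)\,\nabla\cdot u_k .
\end{equation}

\begin{proposition}\label{prop:app}
On some stochastic basis, \eqref{approx} has a solution
$f^n\in L^2(\Omega\times(0,T);H^1(\T_n))$. It is non-negative and conserves
mass.
\end{proposition}

\begin{proof}
In this proof constants may depend on $n$. In $\bar a$, and in the first
formula for $\bar b$, we temporarily replace $f$ by
$f^+/\max(1,\|f^+\|_1/m)$. Then $\bar a\ge0$, the functions $\bar a$, $\bar b$,
$u_k$, $\nabla u_k$ are uniformly bounded, and
\[
\sum_k\big(\|R_k\|_2+\|\Lambda_k\|_2\big)\le C(1+\|\nabla f\|_2),\qquad
\|J\|_2\le C(1+\|f\|_{H^1}).
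\]

Project the equation onto the trigonometric polynomials of degree at most $j$.
The resulting SDE has continuous coefficients of linear growth, and hence a
weak solution $f^{(j)}$. For $S(r)=r^2/2$ the function $\Sigma_S$ is bounded.
So \eqref{key} is at most $C(1+\|\nabla f\|_2)$ and \eqref{key2} is bounded.
The projection does not increase $\|R_k\|_2$, and Young's inequality gives
\[
\dd\|f^{(j)}\|_2^2+\tfrac1n\|\nabla f^{(j)}\|_2^2\dd t
\le C\big(1+\|f^{(j)}\|_2^2\big)\dd t+\dd M^{(j)},
\]
where the martingale $M^{(j)}$ has bounded integrands. Thus $f^{(j)}$ is
bounded in $L^2(\Omega;L^\infty_tL^2\cap L^2_tH^1)$. As $R_k$ is uniformly
bounded in $H^{-1}$, the sequence is also bounded in probability in
$C^{1/3}([0,T];H^{-1})$. It is therefore tight in
$L^2_tL^2\cap C([0,T];H^{-1})$.

Apply Skorokhod's theorem to $f^{(j)}$, its $L^2_tH^1$ norm and the Brownian
motions. Along a subsequence, almost surely, $f^{(j)}\to f$ in
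$L^2_tL^2\cap C([0,T];H^{-1})$ and weakly in $L^2_tH^1$. The expressions
$\Lambda_k$ and $J$ are affine in $\nabla f$, with bounded coefficients that
converge in measure, so they converge weakly in $L^2$. The stochastic
integrands $\int\sigma_n(f^{(j)})u_k\cdot\nabla\phi$ converge strongly. By
Lemma~\ref{lem:stoch}, $f$ solves the truncated equation.

Now take $S=0$ on $[0,\infty)$ with $0\le S''\le1$. Then \eqref{key} and
\eqref{key2} vanish. By Lemma~\ref{lem:ito} and Young's inequality,
$\int S(f_t)\le C\int_0^t\|f^-\|_2^2\dd s$. Let
$S''\uparrow\mathbf 1_{(-\infty,0)}$ and apply Gr\"onwall's lemma to get
$f\ge0$. Testing with $1$ shows that the mass stays equal to
$\|f_0^n\|_1\le m$. Hence the truncation is inactive.
\end{proof}

\section{Entropy dissipation and moment estimates}\label{sec:est}

We extend $f^n$ by zero outside the cube and write $f=f^n$ in this section.
Constants are independent of $n$. Put
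\[
\Xi_n=\sqrt{\zeta_n}\,\Xi(f),\qquad \cD_n=2\|\Xi_n\|_2^2,\qquad
P_k=\frac{R_k}{\sqrt f}\mathbf 1_{f>0},\qquad
\Sigma_n(r)=\int_0^r\frac{\sigma_n(y)}y\dd y .
\]
Note that $\Sigma_n(r)\le C\sqrt r$. In cases (K) and (S) we have
$\Lambda_k=(\frac12\rho_n(f)+f\rho_n'(f))P_k$, so \eqref{sigman} gives
\begin{equation}\label{slow}
|2\Lambda_k-\rho_n(f)P_k|\le\frac Cn|P_k| .
\end{equation}

\subsection{The entropy balance}

\begin{lemma}\label{lem:ent}
Almost surely, $\sqrt f\in L^2(0,T;H^1(\T_n))$ and, for all $t$,
\begin{equation}\label{entn}
\cH(f_t)+\int_0^t\Big(\cD_n+\big(\theta-\tfrac12\big)\sum_k\|P_k\|_2^2\Big)\dd s
\le\cH(f_0^n)+\theta\int_0^t\mathcal E^n\dd s+N^n_t,
\end{equation}
where
\begin{align*}
\mathcal E^n&=\sum_k\int\Big(\frac{\sigma_n(f)}{\sqrt f}P_k\,\nabla\cdot u_k
+\Sigma_n(f)\,\nabla\cdot U_k^n\Lambda_k\Big),\\
N^n_t&=-\sum_k\int_0^t\!\!\int\Sigma_n(f)\,\nabla\cdot u_k\dd v\dd B^k .
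\end{align*}
\end{lemma}

\begin{proof}
Use Lemma~\ref{lem:ito} with $\varphi=1$ and
$S(r)=(r+\delta)\log(r+\delta)$ for $r\ge0$. Since $\sigma_n$ vanishes near
zero, the terms \eqref{key} and \eqref{key2} converge as $\delta\downarrow0$ to
the noise terms in \eqref{entn}. The remaining drift is
\[
-\int\frac{(\bar a+\frac1n)\nabla f\cdot\nabla f}{f+\delta}
+\int\frac f{f+\delta}\,\bar b\cdot\nabla f .
\]
After integration in time, the first term converges monotonically and the
second by dominated convergence. All other terms have finite limits, so
$\sqrt f\in L^2_tH^1$. Finally, expanding the square in $\cD_n$ gives
\begin{equation}\label{Dn}
\cD_n=4\int\bar a\nabla\sqrt f\cdot\nabla\sqrt f
-\iint\nabla f\cdot a_n(\nabla f)_* .
\end{equation}
The last integral equals $\int\bar b\cdot\nabla f$. Dropping the viscous
dissipation, we obtain \eqref{entn}.
\end{proof}

Define
\[
Y_n=\sup_{t\le T}\int f_t|\log f_t|+\int_0^T\cD_n\dd t,\qquad
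Z_n=\sum_k\int_0^T\|P_k\|_2^2\dd t ,
\]
except that we set $Z_n=0$ in case (R).

\subsection{Conservation laws and entropy bounds}

Let $\Gamma_k^{n,\phi}$ and $w_k^{n,\phi}$ be built from $G_k^n$ and
$\sigma_n(f)$. For $\phi\in C^2$ supported inside the cube, testing
\eqref{approx} and symmetrising gives
\begin{equation}\label{weakn}
\begin{aligned}
\la f_t,\phi\ra={}&\la f_0^n,\phi\ra+\frac1n\int_0^t\la f,\Delta\phi\ra\dd s
-\int_0^t\!\!\iint\sqrt{\zeta_nAff_*}\,\tn\phi\cdot\Xi_n\dd s\\
&+\frac12\sum_k\int_0^t\la\sigma_n(f),w_k^{n,\phi}\ra\dd B^k
-\theta\sum_k\int_0^t\la\Lambda_k,w_k^{n,\phi}\ra\dd s .
\end{aligned}
\end{equation}
If $\phi=\Phi(|v|^2)$ with $\Phi\in C^2$ and $\Phi'\ge0$, then $\phi$ restricts
to an element of $H^1(\T_n)$, and its outer normal derivative on the cube is
non-negative. So \eqref{weakn} holds for such $\phi$ with $\le$ in place of
$=$.

For $p\in\{1,v_i,|v|^2\}$ we have $\tn p=0$ and $\Gamma_k^{n,p}=0$. Take first
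$\phi=|v|^2$. Then take $\phi=p\,\chi(|v|^2/2n^2)$, which agrees with $p$ where
the kernels are supported. This gives
\begin{equation}\label{consn}
\sup_{t\le T}\int|v|^2f_t\le C,\qquad
\sup_{t\le T}\big|\la f_t-f_0^n,\,p\,\chi(|v|^2/2n^2)\ra\big|\le\frac Cn .
\end{equation}

\begin{lemma}\label{lem:Y}
We have $\la N^n\ra_t\le Ct\sum_k\|G_k\|_*^2$ and $\E Y_n\le C$. Moreover:
\begin{itemize}
\item in case \textup{(K)}, $\E Z_n\le C$;
\item in case \textup{(R)}, $|\mathcal E^n|\le C\sum_k\|G_k\|_*^2$;
\item in case \textup{(S)}, $\mathcal E^n=N^n=0$ and $Y_n\le C$ almost surely.
\end{itemize}
\end{lemma}

\begin{proof}
The bound on $\la N^n\ra$ follows from \eqref{U} and
$\|\Sigma_n(f)\|_2\le C\sqrt m$. In case (K), \eqref{U} and \eqref{slow} give
$|\mathcal E^n|\le C(\sum_k\|P_k\|_2^2)^{1/2}$. Up to a constant, this is
absorbed by half of the last term on the left of \eqref{entn}. In case (S),
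every field $U_k^nq$ is divergence-free.

In case (R), put $\lambda_n(r)=\int_0^r\sigma_n(y)\sigma_n'(y)y^{-1}\dd y$. By
\eqref{mu} and \eqref{sigman}, both $\lambda_n$ and
$\varsigma_n=\int_0^\cdot(\sigma_n')^2$ are bounded by $C(1+\sqrt r)$, and
$|\sigma_n\sigma_n'|\le C$. So \eqref{Lambda-sub} and \eqref{dual}, applied to
$\sigma_n$ and $G_k^n$, give
\begin{equation}\label{dualn}
|\la\Lambda_k,w\ra|\le C\|G_k\|_*\|w\|_{H^1}.
\end{equation}
The first part of the $k$-th term of $\mathcal E^n$ equals
\[
-\int\lambda_n(f)\,\nabla\cdot(u_k\nabla\cdot u_k)
+\int\frac{\sigma_n(f)^2}f(\nabla\cdot u_k)^2 .
\]
It is $O(\|G_k\|_*^2)$ by \eqref{dual} with $w=\nabla\cdot u_k$. The second
part is $\la\Lambda_k,\widetilde w\ra$, where
$\widetilde w(v_*)=\int\Sigma_n(f)\,\nabla_v\cdot G_k^n\dd v$ satisfies
$\|\widetilde w\|_{H^1}\le C\|G_k\|_*$. So \eqref{dualn} applies.

In all cases $\cH(f_0^n)\to\cH(f_0)$ by dominated convergence, and
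$\int f\log^-f\le C(1+\int|v|^2f)$. The bounds on $Y_n$ and $Z_n$ now follow
from \eqref{entn}, \eqref{consn} and Doob's inequality.
\end{proof}

\subsection{Local gradient estimates}

\begin{lemma}\label{lem:fisher}
For all $\varrho,L\ge1$ there are $n_0$ and $c,C>0$ such that, for $n\ge n_0$
and on the event $\{Y_n\le L\}$,
\[
\bar a\ge c\,\mathrm{Id}\ \text{ on }[0,T]\times B_\varrho,\qquad
\int_0^T\!\!\int_{B_\varrho}|\nabla\sqrt f|^2\le C .
\]
\end{lemma}

\begin{proof}
For large $n$ the mass of $f$ is at least $m/2$. By \eqref{consn}, there is $r$
such that the mass outside $B_r$ is at most $m/8$. For every set $E$ and $K>1$
we have
\begin{equation}\label{UI}
\int_Ef\le K|E|+L/\log K .
\end{equation}
Hence there is $\delta>0$ such that the part of $B_r$ within distance $\delta$
of any line carries mass at most $m/8$.

Let $v\in B_\varrho$ and $|e|=1$, and use the line $v+\R e$. The rest of $B_r$
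carries mass at least $m/4$. For $v_*$ in that set,
$\delta\le|z|\le r+\varrho$ and $e\cdot\Pi e\ge\delta^2/(r+\varrho)^2$, and
$\zeta_{n_0}=1$ if $n_0$ is large. Thus
$\bar a\ge\int a_{n_0}f_*\ge c\,\mathrm{Id}$ on $B_\varrho$. Now use
$\zeta_n\ge\zeta_{n_0}$ and \eqref{Dn} for the kernel $a_{n_0}$, integrating
the last term by parts in both variables:
\[
\cD_n\ge4c\int_{B_\varrho}|\nabla\sqrt f|^2-Cm^2\|a_{n_0}\|_{C^2}.\qedhere
\]
\end{proof}

In case (S) the dissipation of $P_k$ is absent from \eqref{entn}. The following
lemma replaces it.

\begin{lemma}\label{lem:log}
In case \textup{(S)}, for every $\varrho$ and all large $n$, almost surely,
\[
\|\log f\|_{L^2(0,T;H^1(B_\varrho))}\le C_\varrho\qquad\text{and}\qquad Z_n\le C .
\]
\end{lemma}

\begin{proof}
We may assume that all the fields $U_kq$ are supported in $B_\varrho$. Take
$\varphi\in C_c^\infty(B_{\varrho+1})$ with $\varphi=1$ on $B_\varrho$. Apply
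Lemma~\ref{lem:ito} with the weight $\varphi^2$ and $S(r)=-\log(r+\delta)$ for
$r\ge0$, where $\delta\in(0,1)$. The noise terms are \eqref{key} and
\eqref{key2}, and they vanish. With $\ell=\log(f+\delta)$ and
$\mathsf a=\bar a+\frac1n\mathrm{Id}$, Young's inequality gives
\begin{align*}
-\frac{\dd}{\dd t}\int\varphi^2\ell
&=-\int(\varphi\nabla\ell-2\nabla\varphi)\cdot
\Big(\varphi\,\mathsf a\nabla\ell-\frac f{f+\delta}\varphi\bar b\Big)\\
&\le-\frac12\int\varphi^2\mathsf a\nabla\ell\cdot\nabla\ell
+C\int_{B_{\varrho+1}}\big(|\mathsf a|+\mathsf a^{-1}\bar b\cdot\bar b\big).
\end{align*}
By Lemmas~\ref{lem:Y} and \ref{lem:fisher}, $\mathsf a\ge c\,\mathrm{Id}$ on
$B_{\varrho+1}$. Since $-d<\gamma+2\le2$, we have
$\int_{B_{\varrho+1}}A\dd v\le C\la v_*\ra^2$, and hence
$\int_{B_{\varrho+1}}|\mathsf a|\le C$.

Take $\psi\in C_c^\infty(B_{\varrho+3};[0,1])$ with $\psi=1$ on
$B_{\varrho+2}$, and write $\bar b=b_1+b_2$, where
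\[
b_1=\int\psi_*a_n(\nabla f)_*\dd v_*,\qquad
b_2=-\int f_*\nabla_{v_*}\cdot\big((1-\psi_*)a_n\big)\dd v_* .
\]
For $v\in B_{\varrho+1}$, only $|z|\ge1$ contributes to $b_2$, so $|b_2|\le C$
by \eqref{consn}. By the Cauchy--Schwarz inequality,
\[
(b_1\cdot e)^2\le4(\bar ae\cdot e)\int_{B_{\varrho+3}}A\,
|(\nabla\sqrt f)_*|^2\dd v_*\qquad\text{for all }e\in\R^d .
\]
Therefore $\int_{B_{\varrho+1}}\mathsf a^{-1}b_1\cdot b_1
\le C\int_{B_{\varrho+3}}|\nabla\sqrt f|^2$, and the time integral of this is
bounded by Lemma~\ref{lem:fisher}.

Since $\ell\le f$, and $-\ell\le\log^-f_0$ on $B_{\varrho+1}$ at $t=0$, we
obtain
\[
\sup_{t\le T}\int_{B_\varrho}|\ell|+\int_0^T\!\!\int_{B_\varrho}|\nabla\ell|^2\le C .
\]
Poincar\'e's inequality and $\delta\downarrow0$ give the first claim. The
second follows from $|P_k|\le C|u_k||\nabla\log f|$ and \eqref{U}.
\end{proof}

After discarding finitely many $n$, we have $\sup_n\E(Y_n+Z_n)<\infty$ in all
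three cases. For $\phi\in C^2$ with bounded Hessian, put
$\eta(\phi)^2=\sup_n\sum_k\|\Gamma_k^{n,\phi}\|_{H^1}^2$. This is finite by
Assumption~\ref{ass:G}. By \eqref{slow} or \eqref{dualn}, the noise terms in
\eqref{weakn} satisfy
\begin{equation}\label{noisebd}
\begin{gathered}
\sum_k\la\sigma_n(f),w_k^{n,\phi}\ra^2\le C\eta(\phi)^2,\\
\int_s^t\sum_k|\la\Lambda_k,w_k^{n,\phi}\ra|
\le C\eta(\phi)\big(t-s+\sqrt{(t-s)Z_n}\big).
\end{gathered}
\end{equation}

\subsection{Energy tails}

For $R\ge4$ define
\[
\cT_{n,R}=\sup_{t\le T}\int_{|v|\ge R}|v|^2f_t
+\int_0^T\!\!\iint_{|v|\le R/2,\ |v_*|\ge R}\zeta_nAff_*\dd t .
\]

\begin{lemma}\label{lem:tail}
The quantity $\sup_n\E\cT_{n,R}$ is finite and tends to zero as $R\to\infty$.
\end{lemma}

\begin{proof}
Let $\phi_R=\Phi(|v|^2)$, where $\Phi(0)=0$ and
$\Phi'(y)=1-(1+y/R^2)^{-1/16}$. Then $\Phi$ is convex,
$0\le\phi_R\le|v|^2$, $\phi_R\ge c|v|^2$ for $|v|\ge R$, and $\phi_R\to0$
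pointwise. Moreover
\begin{equation}\label{hess}
\Phi'(y)+y\Phi''(y)\le\min(2,y/R^2),\qquad
|\nabla^2\phi_R|\le C\min(1,|v|^2/R^2).
\end{equation}
We use \eqref{weakn} with $\phi=\phi_R$. The viscous term is at most $CR^{-2}$.
We have $|\nabla\phi_R-(\nabla\phi_R)_*|\le C|z|$, and the left side tends to
zero pointwise. So $\eta(\phi_R)\to0$ by dominated convergence. We split the
collision term by means of $\chi(|z|^2)$.

\emph{The part near the diagonal.} For $|z|\le2$, \eqref{hess} and
$\gamma\ge-4$ give $A|\tn\phi_R|^2\le C\la v\ra^2R^{-2}$. By the
Cauchy--Schwarz inequality, this part is at most $CR^{-1}Y_n^{1/2}$.

\emph{The part in $|z|\ge1$.} Here we use \eqref{ibp}. Write $y=|v|^2$,
$y_*=|v_*|^2$ and
\[
W=\big(\Phi'(y)-\Phi'(y_*)\big)(y-y_*)\ge0 .
\]
We have $\Pi v=\Pi v_*$, $|z|^2|\Pi v|^2\le yy_*$, and
$z\cdot(\nabla\phi_R-(\nabla\phi_R)_*)=(\Phi'(y)+\Phi'(y_*))|z|^2+W$. Hence
\begin{align*}
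|z|^2\cL\phi_R&=4\big(\Phi''(y)+\Phi''(y_*)\big)|z|^2|\Pi v|^2-2(d-1)W\\
&\le4\big(\Phi''(y)+\Phi''(y_*)\big)yy_*-2W .
\end{align*}
Suppose first that $y_*\ge2^{16}y$, and put $\tau=y/(R^2+y)\in[0,1]$. By
concavity in $\tau$,
\begin{align*}
\Phi'(y_*)-\Phi'(y)&\ge(1+y/R^2)^{-1/16}
\Big(1-\big(1+(2^{16}-1)\tau\big)^{-1/16}\Big)\\
&\ge(1+y/R^2)^{-1/16}\,\frac\tau2=8y\Phi''(y).
\end{align*}
Since $y_*-y\ge y_*/2$, we get $4\Phi''(y)yy_*\le W$. If instead
$y_*<2^{16}y$, then $|z|^\gamma\le C\la v\ra^{\gamma^+}$, and \eqref{hess}
gives $|z|^\gamma\Phi''(y)yy_*\le CR^{\gamma^+-2}\la v\ra^2y_*$. The term with
$\Phi''(y_*)$ is symmetric, and the first alternative holds for at most one of
the two terms. Therefore
\[
A\cL\phi_R\le CR^{\gamma^+-2}\la v\ra^2\la v_*\ra^2-|z|^\gamma W
\qquad\text{for }|z|\ge1 .
\]

On $\{|v|\le R/2,\ |v_*|\ge R\}$ we have $\chi(|z|^2)=0$ and
$|z|^\gamma W\ge cA$. Collecting the terms and using \eqref{consn},
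\eqref{noisebd} and Doob's inequality, we find
\[
\E\cT_{n,R}\le C\Big(\la f_0,\phi_R\ra+R^{-1}+R^{\gamma^+-2}+\eta(\phi_R)\Big).
\]
The right side tends to zero because $\gamma<2$.
\end{proof}

\section{Passage to the limit}\label{sec:lim}

We prove Theorems~\ref{thm:main} and \ref{thm:strat} in five steps. Quantities
built from $f^n$ now carry the index $n$. For $\phi\in C_c^\infty$ put
$X_n=\sqrt{\zeta_nAf^nf^n_*}\,\tn\phi$. Since $\gamma\ge-4$, the function
$A|\tn\phi|^2$ is locally bounded. If $\phi$ is supported in $B_{R/2}$, then
\begin{equation}\label{X}
\iint_{B_R\times B_R}|X_n|^2\le C_{\phi,R},\qquad
\int_0^T\!\!\iint_{(B_R\times B_R)^c}|X_n|^2\le C_\phi\cT_{n,R}.
\end{equation}

\medskip\noindent\textbf{Step 1: Tightness and Skorokhod representation.}
By \eqref{X}, the collision term in \eqref{weakn} changes between times $s$ and
$t$ by at most
\[
Y_n^{1/2}\big(C_{\phi,R}(t-s)+C_\phi\cT_{n,R}\big)^{1/2}.
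\]
Together with \eqref{noisebd} and Lemma~\ref{lem:tail}, this shows that
$\la f^n,\phi\ra$ is tight in $C([0,T])$ for every $\phi\in C_c^\infty$. By the
mass and energy bounds, $f^n$ is then tight in $C([0,T];\mathcal M)$, where
$\mathcal M$ is the space of finite non-negative measures with the narrow
topology.

In cases (K) and (S), let $(\mathsf e_j)$ be an orthonormal basis of
$\mathbb H=\ell^2(L^2(\R^d))$, and put
$I^n_j(t)=\int_0^t\la\Lambda^n,\mathsf e_j\ra\dd s$. By \eqref{slow},
$\|\Lambda^n\|^2_{L^2(0,T;\mathbb H)}\le CZ_n$, so each $I_j^n$ is tight in
$C([0,T])$. In case (R) we put $I^n=0$.

By Skorokhod's theorem we may assume, along a subsequence and on a new
probability space, that $(f^n,I^n,B^n,Y_n,Z_n)$ converges almost surely. Here
$B^n$ is the sequence of Brownian motions driving $f^n$. Let $(f,I,B)$ be the
limit of the first three components. Equality of laws transfers \eqref{entn},
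\eqref{weakn} and all estimates to the new space. The increments of $B^n$ after
time $s$ are independent of $(f^n,I^n,B^n)|_{[0,s]}$, and this passes to the
limit. Hence the $B^k$ are independent Brownian motions for the augmented
filtration of $(f,I,B)$.

\medskip\noindent\textbf{Step 2: Strong convergence.}
Fix a sample point at which the convergence holds. Then
$\sup_n(Y_n+Z_n)<\infty$. By lower semicontinuity, every $f_t$ is a density,
with energy and entropy bounded uniformly in $t$. Lemma~\ref{lem:fisher} bounds
$\sqrt{f^n}$ in $L^2(0,T;H^1(B_\varrho))$ for large $n$. So $\nabla f^n$ is
bounded in $L^1((0,T)\times B_\varrho)$.

It follows that, on a smaller ball, the mollification of $f^n$ at scale
$\delta$ is within $C\delta$ of $f^n$ in $L^1$. For fixed $\delta$ these
mollifications converge locally uniformly. Using the energy bound for the
tails, we conclude that
\begin{equation}\label{strong}
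f^n\to f\ \text{ in }L^1((0,T)\times\R^d),\qquad
\sqrt{f^n}\to\sqrt f\ \text{ in }L^2((0,T)\times\R^d).
\end{equation}
Moreover $\sqrt f\in L^2(0,T;H^1_\loc)$.

The functions $\sigma_n$ and $\Sigma_n$ are bounded by $C\sqrt r$. They
converge locally uniformly on $[0,\infty)$ to $\sigma$ and to
$\Sigma(r)=\int_0^r\sigma(y)y^{-1}\dd y$. Hence $\sigma_n(f^n)\to\sigma(f)$ and
$\Sigma_n(f^n)\to\Sigma(f)$ in $L^2((0,T)\times\R^d)$. Consequently,
\begin{equation}\label{uw}
(u_k^n)\to(u_k)\ \text{ in }L^2(0,T;\ell^2(H^{s_0})),\qquad
(w_k^{n,\phi})\to(w_k^\phi)\ \text{ in }L^2(0,T;\ell^2(H^1)).
\end{equation}

\medskip\noindent\textbf{Step 3: The collision term.}
By \eqref{strong} and the mass bound, $\sqrt{f^nf^n_*}\to\sqrt{ff_*}$ in
$L^2((0,T)\times\R^{2d})$. Hence $\Xi_n\to\Xi(f)$ in distributions on
$\{z\ne0\}$. As $\Xi_n$ is bounded in $L^2$, the convergence is weak in $L^2$.
Therefore
\begin{equation}\label{Dlsc}
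\int_0^t\cD(f)\dd s\le\liminf_n\int_0^t\cD_n\dd s\qquad\text{for all }t .
\end{equation}
Next, $X_n\to X:=\sqrt{Aff_*}\,\tn\phi$ in $L^2((0,T)\times B_R\times B_R)$ for
every $R$. By \eqref{X}, Lemma~\ref{lem:tail} and Fatou's lemma, the squared
norms of $X_n$ and $X$ outside this set have expectations that tend to zero as
$R\to\infty$, uniformly in $n$. So $X\in L^2$, and $X_n\to X$ in
$L^2((0,T)\times\R^{2d})$ in probability. Thus the collision term in
\eqref{weakn} converges to that in \eqref{weak}, almost surely along a
subsequence and for all $t$.

\medskip\noindent\textbf{Step 4: The noise terms.}
The stochastic integrals in \eqref{weakn} converge by \eqref{uw} and
Lemma~\ref{lem:stoch}. It remains to treat the correction.

In case (R), \eqref{mu} and \eqref{sigman} show that $\varsigma_n\to\varsigma$
and $\sigma_n\sigma_n'\to\sigma\sigma'$ locally uniformly on $[0,\infty)$.
These functions are bounded by $C(1+\sqrt r)$ and $C$, respectively. Along a
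subsequence of any given subsequence, the convergences \eqref{strong} and
\eqref{uw} hold at almost every fixed time, and $f^n\to f$ almost everywhere.
At such times $\nabla\cdot(w_k^{n,\phi}u_k^n)\to\nabla\cdot(w_k^\phi u_k)$ in
$L^1\cap L^2$. So \eqref{Lambda-sub} and Vitali's theorem give
$\la\Lambda_k^n,w_k^{n,\phi}\ra\to\la\Lambda_k,w_k^\phi\ra$. By \eqref{dualn}
these terms are bounded by $C_\phi\|G_k\|_*^2$. We may therefore sum over $k$
and integrate in time.

In cases (K) and (S), $\Lambda^n$ is almost surely bounded in
$L^2(0,T;\mathbb H)$, and $I^n$ converges. Hence $\Lambda^n$ converges weakly
to some $\Lambda$ with $\int_0^t\la\Lambda,\mathsf e_j\ra\dd s=I_j(t)$. Since
$I$ is adapted, $\Lambda$ has a progressively measurable version. The
correction converges by \eqref{uw}. To identify $\Lambda$, note that
\eqref{slow} gives
\[
\big|2\sqrt{f^n}\Lambda_k^n-R_k^n\big|
\le\Big(\big|\sigma_n(f^n)-\sqrt{f^n}\big|+\frac Cn\sqrt{f^n}\Big)|P_k^n| .
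\]
The right side tends to zero in $L^1((0,T)\times\R^d)$. In distributions,
$\sqrt{f^n}\Lambda_k^n\to\sqrt f\Lambda_k$ and
$R_k^n\to\nabla\cdot(\sqrt fu_k)$. This proves \eqref{Lambda-root}.

We have obtained \eqref{weak} for almost every $t$. Both sides are continuous,
so it holds for all $t$.

\medskip\noindent\textbf{Step 5: Conservation laws and entropy inequalities.}
Let $p\in\{1,v_i,|v|^2\}$ and $n\ge R$. By \eqref{consn},
\[
\sup_{t\le T}\big|\la f^n_t,p\,\chi(|v|^2/R^2)\ra
-\la f_0^n,p\,\chi(|v|^2/2n^2)\ra\big|\le\frac Cn+\cT_{n,R}.
\]
Take expectations, and let $n\to\infty$ and then $R\to\infty$. Fatou's lemma
and Lemma~\ref{lem:tail} give \eqref{cons}.

The entropy is lower semicontinuous under narrow convergence with bounded
energy. So $\cH(f_t)\le\liminf_n\cH(f^n_t)$ for every $t$. By
Lemma~\ref{lem:stoch} and Step 2, along a subsequence and for almost every $t$,
\[
N^n_t\to N_t:=-\sum_k\int_0^t\!\!\int\Sigma(f)\,\nabla\cdot u_k\dd v\dd B^k .
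\]
In cases (R) and (S), \eqref{entn}, \eqref{Dlsc} and Lemma~\ref{lem:Y} now give
the entropy inequalities of Theorem~\ref{thm:strat} for almost every $t$. In
case (S), Lemma~\ref{lem:log} and \eqref{strong} also give
$\log f\in L^2(0,T;H^1_\loc)$. In particular $f>0$ almost everywhere, and
\eqref{Lambda-log} follows from \eqref{Lambda-root}.

In case (K) we have $\Sigma(r)=2\sqrt r$ and $\sigma_n(r)/\sqrt r=\rho_n(r)$.
By \eqref{slow}, the weak convergence of $\Lambda^n$ and Step 2,
\[
\int_0^t\mathcal E^n\dd s\to2\sum_k\int_0^t\!\!\iint(\nabla_v\cdot G_k)
\big(\Lambda_k\sqrt{f_*}+\sqrt f\,(\Lambda_k)_*\big)\dd s .
\]
By antisymmetry, exchanging $v$ and $v_*$ turns $\nabla_v\cdot G_k$ into
$-\nabla_{v_*}\cdot G_k$. So the limit equals
$2\sum_k\int_0^t\iint h_k\Lambda_k\sqrt{f_*}$. For the same reason, $N$ is the
martingale of Theorem~\ref{thm:main}. By \eqref{slow} again,
$|P_k^n|\ge2(1+C/n)^{-1}|\Lambda_k^n|$. Thus \eqref{entn} yields, for almost
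every $t$,
\begin{align*}
&\cH(f_t)+\int_0^t\Big(\cD(f)+(4\theta-2)\sum_k\|\Lambda_k\|_2^2\Big)\dd s\\
&\qquad\le\cH(f_0)+2\theta\sum_k\int_0^t\!\!\iint h_k\Lambda_k\sqrt{f_*}\dd s+N_t .
\end{align*}
Now
\[
2\theta\iint h_k\Lambda_k\sqrt{f_*}\le(4\theta-2)\|\Lambda_k\|_2^2
+\frac{\theta^2m}{4\theta-2}\|h_k\|_2^2,\qquad
\Big|\iint h_k\sqrt{ff_*}\Big|\le m\|h_k\|_2 .
\]
This gives \eqref{ent} for almost every $t$, and the bound on $\la N\ra$.

The entropy inequalities extend to every $t$, because $t\mapsto\cH(f_t)$ is
lower semicontinuous and the other terms are continuous. Restoring $\eps$
completes the proofs of Theorems~\ref{thm:main} and \ref{thm:strat}. \qed

\section{Absence of vacuum}\label{sec:vac}

\begin{proof}[Proof of Theorem~\ref{thm:vac}]
Fix a sample point and a time at which $g=\sqrt{f_t}$ belongs to $H^1_\loc$,
every $\Lambda_k$ belongs to $L^2$, and the identity in \eqref{Lambda-root}
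holds. That identity reads
\begin{equation}\label{dir}
u_k\cdot\nabla g=g\,(2\Lambda_k-\nabla\cdot u_k).
\end{equation}
Let $F$ be the support of $g$, and let
$O=\{v:\mathsf S(v)\cap F\ne\emptyset\}$. The set $O$ is open.

Near any point of $O$, some $d$ of the continuous fields $u_k=U_kg$ form a
basis of $\R^d$. By \eqref{dir}, $|\nabla g|\le\Psi g$ on $O$ for some
$\Psi\in L^2_\loc(O)$. So $\nabla\log(g+\delta)$ is bounded in $L^2(V)$,
uniformly in $\delta\in(0,1)$, for every ball $V\Subset O$. If $g$ does not
vanish identically on $V$, then $\log(g+\delta)$ is uniformly bounded on a
subset of $V$ of positive measure. Poincar\'e's inequality and
$\delta\downarrow0$ then give $\log g\in H^1(V)$. Hence, on each connected open
subset of $O$, either $g=0$ almost everywhere or $\log g\in H^1_\loc$.

Suppose that there is a point $v\in F\cap O$. The shell $\mathsf S(v)$ is
connected, lies in $O$ and meets $F$. So $\log g\in H^1_\loc(\mathsf S(v))$ and
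$\mathsf S(v)\subset F\cap O$. Any two points of $\R^d$ are joined by a finite
chain whose steps have lengths in $(r_1,r_2)$. It follows that $F\cap O=\R^d$
and $\log g\in H^1_\loc(\R^d)$. Dividing \eqref{dir} by $2g$ gives
\eqref{Lambda-log}.

It remains to exclude $F\cap O=\emptyset$. In that case every ball of diameter
less than $r_2$ meets $F$ in a set of diameter at most $r_1$. Hence
\[
|F\cap B_r|\le C(d,r,r_2)\,r_1^d\qquad\text{for every }r .
\]
If $r_1=0$, this contradicts $m>0$. If $\kappa=0$, then \eqref{cons} and
\eqref{Hthm} provide $r$ and $L$, depending only on $d$ and $f_0$, such that
$\int_{B_r}f_t\ge m/2$ and $\int f_t|\log f_t|\le L$. By \eqref{UI},
$|F\cap B_r|\ge c(m,L)>0$. This is a contradiction when $r_1$ is small.
\end{proof}

\appendix
\section{Examples of noise modes}\label{app}

Write $x=v+v_*$.

\medskip\noindent\textbf{Non-degenerate modes.}
Let $\omega\ge0$ be a Schwartz function on $\R^{2d}$ that depends only on $|z|$
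and $x$ and is positive for $r_1<|z|<r_2$. For $(r_1,r_2)=(0,\infty)$ one may
take $\omega=e^{-|v|^2-|v_*|^2}$. For $0<r_1<r_2<\infty$ one may take $\omega$
supported in $\{r_1\le|z|\le r_2\}$. Consider the fields
\begin{equation}\label{ex}
G=\omega\,p(x)\,Mz,\qquad p\text{ affine},\quad M\text{ a skew-symmetric matrix}.
\end{equation}
They are antisymmetric, orthogonal to $z$, and satisfy
$(\nabla_v-\nabla_{v_*})\cdot G=0$. They span a space of dimension
$(d+1)d(d-1)/2$.

Fix $v_0\in\R^d$ and a unit vector $e$, and let $(e_l)$ be the standard basis.
The field
\[
G=\omega\sum_{l=1}^d(x-2v_0)_l\,(e_l\otimes e-e\otimes e_l)z
\]
belongs to this space and equals $\omega|z|^2\Pi e$ at $v=v_0$. Hence
\[
e\cdot\int G(v_0,v_*)q(v_*)\dd v_*=\int\omega|z|^2|\Pi e|^2q(v_*)\dd v_*>0
\]
for every $0\le q\in L^2$ that does not vanish almost everywhere on
$\mathsf S(v_0)$. By \eqref{U}, the left side is continuous in $G$ for the norm
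$\|\cdot\|_*$. So the noise is non-degenerate on $(r_1,r_2)$ whenever the closed
span of its modes contains the fields \eqref{ex}.

\medskip\noindent\textbf{Solenoidal modes.}
For $d=3$, take $\beta\in C_c^\infty((0,\infty))$ and
$\psi\in C_c^\infty(\R^3)$, and put
\[
G=\beta(|z|)\,z\times\nabla\psi(x).
\]
This field is compactly supported, antisymmetric and orthogonal to $z$. It
satisfies $\nabla_v\cdot G=0$, because $\nabla_v\beta(|z|)$ is parallel to $z$
and both $z$ and $\nabla\psi(x)$ are curl-free in $v$. For $d>3$, take
$\psi\in C_c^\infty(\R^d)$, form the cross product in the first three
coordinates, and set the other components to zero. Such fields span an
infinite-dimensional space of modes admissible in Theorem~\ref{thm:strat}(ii).

\end{document}
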